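\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{eg}{Example}[section]
\newtheorem{rmk}{Remark}[section]

\newcommand{\F}{\mathcal{F}^{p}_{\alpha}}
\newcommand{\Fzero}{\mathcal{F}^{\infty}_{\alpha,0}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dm}{\,\mathrm{d}m}
\newcommand{\wcomp}{W_{\psi,\varphi}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Non-supercyclicity on Fock spaces]{A short proof that weighted
composition operators on Fock spaces are not supercyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carroll and Gilmore showed that no bounded weighted composition operator on a
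Fock space is supercyclic. We deduce this from a comparison of two seminorms.
The proof needs no description of the bounded operators, no formula for their
iterates, and no theorem on the dynamics of isometries. The result is then
extended to several variables.
\end{abstract}

\maketitle

\section{Introduction}

Weighted composition operators $\wcomp g=\psi\cdot(g\circ\varphi)$ are a
standard source of examples in linear dynamics~\cite{BM09}, \cite{Bes14},
\cite{CO26}. On Fock spaces their behaviour is very restricted. Carroll and
Gilmore~\cite[Theorem~5.1]{CG21} proved that they are never supercyclic on $\F$,
$1\le p<\infty$, or on $\Fzero$. Their proof classifies the zero-free
multipliers, finds asymptotics for the iterates, and treats five cases by
different methods. The statement for $p=2$ also appears in a preprint of
Mengestie~\cite{Men19}.

The shortest earlier proof known to us is that of Mengestie and
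Seyoum~\cite{MS21}, for $\F$. It starts from Le's description of the symbol and
the multiplier~\cite{Le14}. If the symbol has a fixed point, quotients of
iterates are estimated and a criterion from~\cite{BJM20} is applied. Otherwise
the operator is shown to be a multiple of an isometry, and a theorem of Ansari
and Bourdon~\cite{AB97} completes the proof. Fixed points can also be excluded by
general results of B\`es~\cite{Bes14} and Ishikawa~\cite{Ish26}, but these leave
the translations untouched. An argument in~\cite{Men21} would avoid the theorem
of Ansari and Bourdon, but it fails for translations (see
Example~\ref{eg:local}).

In Section~\ref{sec:main} we prove the full theorem (Theorem~\ref{thm:main})
without any of these results. Both cases are settled by one observation: if a
supercyclic operator multiplies each of two seminorms by a constant, then one
of the seminorms dominates the other. At a fixed point, the seminorms come from
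the value and the first derivative. For a translation by $a$, they are the
weighted suprema over $\C$ and over $a\Z$. This second pair is the main new
point, and it is the same for every Fock space. The only function theory needed
is the basic pointwise estimate, Liouville's theorem, and the fact that
injective entire functions are affine.

In Section~\ref{sec:several} we deduce the corresponding theorem on $\C^d$
(Corollary~\ref{cor:several}), a setting proposed in~\cite[Section~6]{CG21}.

\section{Background}

\subsection{Fock spaces}

Fix $\alpha>0$. To an entire function $g$ we attach the weighted modulus
\[
u_g(z)=\abs{g(z)}\,e^{-\alpha\abs{z}^2/2},\qquad z\in\C .
\]
For $1\le p<\infty$, the space $\F$ consists of those $g$ for which
\[
\norm{g}=\Big(\frac{\alpha p}{2\pi}\int_\C u_g^p\dm\Big)^{1/p}<\infty,
\]
where $m$ is area measure. The space $\Fzero$ consists of those $g$ for which
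$u_g$ tends to $0$ at infinity, with $\norm{g}=\sup u_g$. We write $X$ for any
one of these Banach spaces. Each contains the polynomials.

We use two standard facts. The first is the pointwise estimate
\cite[Corollary~2.8]{Zhu12}
\begin{equation}\label{eq:point}
u_g(z)\le\norm{g},\qquad g\in X,\ z\in\C .
\end{equation}
It shows that norm convergence implies locally uniform convergence, so that
$g(z)$ and $g'(z)$ depend continuously on $g\in X$. The second concerns the
normalised kernels $e_w(z)=e^{\alpha\overline{w}z-\alpha\abs{w}^2/2}$. Since
$u_{e_w}(z)=e^{-\alpha\abs{z-w}^2/2}$, they belong to $X$ and satisfy
\begin{equation}\label{eq:kernel}
\norm{e_w}=u_{e_w}(w)=1,\qquad w\in\C .
\end{equation}

\subsection{Weighted composition operators and supercyclicity}

The symbol $\varphi$ and the multiplier $\psi$ of $\wcomp$ are always entire
functions. A bounded operator $T$ on a complex Banach space is
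\emph{supercyclic} if, for some vector $x$, the projective orbit
\[
\{\zeta\,T^nx:\zeta\in\C,\ n\ge0\}
\]
is dense. Such an $x$ is called a supercyclic vector.

The proofs in \cite{CG21} and \cite{MS21} both rest on the next two theorems. We
record them for comparison and do not use them.

\begin{thmA}[Le~\cite{Le14}; see also {\cite[Section~2.2]{CG21}}]
If $\wcomp$ is bounded on $X$ and $\psi\not\equiv0$, then
$\varphi(z)=a+\lambda z$ with $\abs{\lambda}\le1$. If $\abs{\lambda}=1$, then
$\psi(z)=\psi(0)e^{-\alpha\overline{a}\lambda z}$.
\end{thmA}

\begin{thmA}[Ansari and Bourdon~\cite{AB97}]\label{thm:AB}
No isometry of an infinite-dimensional complex Banach space is supercyclic.
\end{thmA}

\section{Non-supercyclicity on Fock spaces}\label{sec:main}

\begin{thm}\label{thm:main}
Let $X$ be $\F$, with $1\le p<\infty$, or $\Fzero$. No bounded weighted
composition operator on $X$ is supercyclic.
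\end{thm}

The following lemma is all that we need from linear dynamics. It adapts to
seminorms the usual proof that the adjoint of a supercyclic operator has at most
one eigenvalue (cf.~\cite[Proposition~1.26]{BM09}).

\begin{lemma}\label{lem:seminorms}
Let $T$ be supercyclic, and let $P$ and $Q$ be non-zero continuous seminorms
such that $P\circ T=sP$ and $Q\circ T=tQ$, where $0\le s\le t$. Then $P\le CQ$
for some constant $C$.
\end{lemma}

\begin{proof}
Let $x$ be a supercyclic vector. Then $Q(x)\ne0$, since otherwise $Q$ would
vanish on a dense set. With $C=P(x)/Q(x)$ we have
\[
P(\zeta T^nx)=\abs{\zeta}s^nP(x)\le C\abs{\zeta}t^nQ(x)=C\,Q(\zeta T^nx),
\]
so $P\le CQ$ on a dense set, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $W=\wcomp$ is bounded on $X$ and has a supercyclic vector $f$. Then
$X=\C f\cup\overline{WX}$, and the line $\C f$ is nowhere dense, so $W$ has
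dense range. Hence, for $z\ne w$, the pairs
\[
\big(Wg(z),\,Wg(w)\big)
=\big(\psi(z)\,g(\varphi(z)),\ \psi(w)\,g(\varphi(w))\big),\qquad g\in X,
\]
are dense in $\C^2$. They would lie on a line if $\psi(z)=0$ or
$\varphi(z)=\varphi(w)$. Thus $\psi$ is zero-free and $\varphi$ is injective,
so that $\varphi(z)=a+\lambda z$.

\medskip\noindent
\emph{The case $\lambda\ne1$.}
Let $z_0$ be the fixed point of $\varphi$, and set
\[
\ell_0(g)=g(z_0),\qquad \ell_1(g)=g'(z_0)-\kappa\,g(z_0),\qquad
\text{where }\ \kappa=\frac{\psi'(z_0)}{(1-\lambda)\psi(z_0)} .
\]
The product rule gives
\[
\ell_0(Wg)=\psi(z_0)\,\ell_0(g),\qquad
\ell_1(Wg)=\lambda\psi(z_0)\,\ell_1(g).
\]
By Lemma~\ref{lem:seminorms}, one of the seminorms $\abs{\ell_0}$,
$\abs{\ell_1}$ is at most a constant multiple of the other. This is impossible,
because $\ell_0$ and $\ell_1$ are linearly independent, already on the
polynomials of degree at most one.

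\medskip\noindent
\emph{The case $\lambda=1$.}
Expanding $\abs{z+a}^2$ gives, for every $g\in X$,
\begin{equation}\label{eq:shift}
u_{Wg}(z)=\abs{F(z)}\,u_g(z+a),\qquad\text{where }\
F(z)=\psi(z)\,e^{\alpha\overline{a}z+\alpha\abs{a}^2/2}.
\end{equation}
Taking $g=e_{z+a}$ and using \eqref{eq:point} and \eqref{eq:kernel}, we find
that $\abs{F(z)}\le\norm{W}$. So $F$ is constant, by Liouville's theorem. The
seminorms
\[
P(g)=\sup_{z\in\C}u_g(z),\qquad Q(g)=\sup_{z\in a\Z}u_g(z)
\]
are non-zero, and they are continuous by \eqref{eq:point}. By \eqref{eq:shift},
$W$ multiplies both of them by the constant $\abs{F}$. Lemma~\ref{lem:seminorms}
gives $P\le CQ$, so every $g\in X$ that vanishes on $a\Z$ vanishes identically.
This is false for $g(z)=z$ if $a=0$. If $a\ne0$, it is false for
$g(z)=\sin(\pi z/a)$, which lies in $X$ as a linear combination of two kernels.
\end{proof}

\begin{rmk}
Parts of this argument have been used before. The conditions on $\psi$ and
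$\varphi$ in the first paragraph are standard; see B\`es~\cite{Bes14}. The
functionals $\ell_0$ and $\ell_1$ are used on the disc by Chalendar and
Oger~\cite[Proposition~3.2]{CO26}, and Ishikawa~\cite{Ish26} obtains a more
general obstruction from jets at periodic points. The use of Liouville's theorem
is due to Le~\cite[Proposition~2.1]{Le14}. Albanese and Jornet~\cite{AJ18}
extended Theorem~\ref{thm:AB} to operators that preserve a family of seminorms,
by reduction to the Banach space case. What is gained here is that
\eqref{eq:shift} supplies two \emph{inequivalent} seminorms with the same
scaling factor. Comparing them replaces both Theorem~\ref{thm:AB} and the
calculation of $\norm{Wg}$.
\end{rmk}

\begin{rmk}
The norm of $X$ enters only through \eqref{eq:point} and \eqref{eq:kernel}. Both
remain true for $0<p<1$, so the same proof applies to the quasi-Banach Fock
spaces.
\end{rmk}

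\section{Fock spaces in several variables}\label{sec:several}

Let $X_d$ denote one of the spaces $\F$, $1\le p<\infty$, or $\Fzero$ on $\C^d$.
The definitions are as before, with normalising constant $(\alpha p/2\pi)^d$ and
kernels $e_w(z)=e^{\alpha\langle z,w\rangle-\alpha\abs{w}^2/2}$. Then
\eqref{eq:kernel} still holds, and so does \eqref{eq:point}, by applying it to
one variable at a time. The unweighted case of the next result, for $p=2$, is due
to Jiang, Prajitura and Zhao~\cite{JPZ17}.

\begin{cor}\label{cor:several}
No bounded weighted composition operator on $X_d$ is supercyclic.
\end{cor}

\begin{proof}
Suppose that $d\ge2$ and that $W=\wcomp$ is bounded and supercyclic on $X_d$. As
before, $W$ has dense range, so $\psi$ is zero-free. We show that $\varphi$ is
affine by Le's averaging argument~\cite{Le14}. Applying $W$ to $e_{\varphi(z)}$
and evaluating at $z$ gives
\[
\log\abs{\psi(z)}+\tfrac{\alpha}{2}\big(\abs{\varphi(z)}^2-\abs{z}^2\big)
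\le\log\norm{W}.
\]
Fix a unit vector $v$, write $\varphi(\zeta v)=\sum_{n\ge0}c_n\zeta^n$, put
$z=\zeta v$ and average over $\abs{\zeta}=r$. Since $\log\abs{\psi(\zeta v)}$ is
harmonic, $\sum_n\abs{c_n}^2r^{2n}-r^2$ is bounded above. Hence
$\abs{c_1}\le1$ and $c_n=0$ for $n\ge2$. As $v$ was arbitrary,
$\varphi(z)=a+Az$ with $\norm{A}\le1$.

A contraction has the same fixed vectors as its adjoint, so
$\C^d=\ker(I-A)\oplus\operatorname{ran}(I-A)$. Write $a=b+(I-A)z_0$ with $Ab=b$.
Then $\varphi(z_0+z)=z_0+b+Az$. Take $v=b$ if $b\ne0$, and let $v$ be any
eigenvector of $A$ if $b=0$. In both cases $\varphi$ maps the line $z_0+\C v$
into itself. After a unitary change of variables this line is $\C\times\{w\}$,
for some $w\in\C^{d-1}$.

The restriction $Rg=g(\cdot,w)$ is bounded from $X_d$ to $X_1$, by
\eqref{eq:point} in the last $d-1$ variables. It has the isometric right inverse
$Eh(z)=h(z_1)$. Since the line is invariant, $RW=W_1R$, where $W_1$ has
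multiplier $\psi(\cdot,w)$ and symbol the first coordinate of
$\varphi(\cdot,w)$. Thus $W_1=RWE$ is bounded on $X_1$. As $R$ is onto, it sends
a supercyclic vector for $W$ to one for $W_1$, contrary to
Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}

The case $\lambda\ne1$ of Theorem~\ref{thm:main} was settled at a single point,
whereas for $\lambda=1$ we took suprema over unbounded sets. Some global
information is unavoidable in the second case.

\begin{eg}\label{eg:local}
Let $a\ne0$ and $Tg(z)=e^{-\alpha\overline{a}z-\alpha\abs{a}^2/2}g(z+a)$. Then
$u_{Tg}(z)=u_g(z+a)$, and $T$ is an invertible isometry of $X$. We show, by the
usual construction of a universal vector, that $T$ has a projective orbit which
is dense in $X$ for locally uniform convergence.

Let $(g_j)_{j\ge1}$ be polynomials of norm one that are dense in the unit sphere
of $X$. Each $u_{g_j}$ tends to $0$ at infinity, so we can choose positive
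integers $n_1<n_2<\cdots$ with
\[
\sum_{j<k}\frac{k!}{j!}\,u_{g_j}\big(z+(n_k-n_j)a\big)\le\frac1k
\qquad\text{for }\abs{z}\le k .
\]
Put $f=\sum_{j\ge1}T^{-n_j}g_j/j!$ and $h_k=k!\,T^{n_k}f-g_k$. Since
$\sum_{j>k}k!/j!\le1/k$, it follows from \eqref{eq:point} that $u_{h_k}\le2/k$
on $\abs{z}\le k$. So $h_k\to0$ locally uniformly. Every unit vector is a norm
limit of a subsequence of $(g_k)$, and the claim follows. \qed
\end{eg}

In particular, these operators are exceptions to \cite[Theorem~1.7]{Men21}, which
asserts that supercyclicity fails even for pointwise convergence. The proof
given there assumes that a translation maps a certain closed disc into itself.

The example bears on the question in~\cite{CG21} about weak supercyclicity. Our
reduction to affine symbols and our treatment of $\lambda\ne1$ involve only
linear subspaces and continuous functionals, so they apply to the weak topology
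as well. When $\lambda=1$, \eqref{eq:shift} shows that the operator is a
multiple of the identity or of one of the operators $T$ above. That question
therefore reduces to the following one, which we do not answer here: on which
Fock spaces is $T$ weakly supercyclic?

\begin{thebibliography}{99}

\bibitem{AJ18}
A.~A. Albanese and D.~Jornet.
\newblock A note on supercyclic operators in locally convex spaces.
\newblock arXiv:1802.02118, 2018.

\bibitem{AB97}
S.~I. Ansari and P.~S. Bourdon.
\newblock Some properties of cyclic operators.
\newblock {\em Acta Sci. Math. (Szeged)}, 63(1-2):195--207, 1997.

\bibitem{BM09}
F.~Bayart and \'E.~Matheron.
\newblock {\em Dynamics of linear operators}, volume 179 of {\em Cambridge
Tracts in Mathematics}.
\newblock Cambridge University Press, Cambridge, 2009.

\bibitem{BJM20}
M.~J. Beltr\'an-Meneu, E.~Jord\'a, and M.~Murillo-Arcila.
\newblock Supercyclicity of weighted composition operators on spaces of
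continuous functions.
\newblock {\em Collect. Math.}, 71(3):493--509, 2020.

\bibitem{Bes14}
J.~B\`es.
\newblock Dynamics of weighted composition operators.
\newblock {\em Complex Anal. Oper. Theory}, 8(1):159--176, 2014.

\bibitem{CG21}
T.~Carroll and C.~Gilmore.
\newblock Weighted composition operators on {F}ock spaces and their dynamics.
\newblock {\em J. Math. Anal. Appl.}, 502:125234, 2021.

\bibitem{CO26}
I.~Chalendar and L.~Oger.
\newblock Linear dynamics of weighted composition operators on
$\mathrm{Hol}(\mathbb{D})$.
\newblock arXiv:2612.12767, 2026.

\bibitem{Ish26}
I.~Ishikawa.
\newblock Dynamical rigidity for weighted composition operators on holomorphic
function spaces.
\newblock arXiv:2604.03965, 2026.

\bibitem{JPZ17}
L.~Jiang, G.~T. Prajitura, and R.~Zhao.
\newblock Some characterizations for composition operators on the {F}ock spaces.
\newblock {\em J. Math. Anal. Appl.}, 455(2):1204--1220, 2017.

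\bibitem{Le14}
T.~Le.
\newblock Normal and isometric weighted composition operators on the {F}ock
space.
\newblock {\em Bull. Lond. Math. Soc.}, 46(4):847--856, 2014.

\bibitem{Men19}
T.~Mengestie.
\newblock Cyclic and supercyclic weighted composition operators on the {F}ock
space.
\newblock arXiv:1901.01697, 2019.

\bibitem{Men21}
T.~Mengestie.
\newblock Convex-cyclic weighted composition operators and their adjoints.
\newblock arXiv:2112.05371, 2021.

\bibitem{MS21}
T.~Mengestie and W.~Seyoum.
\newblock Supercyclicity and resolvent condition for weighted composition
operators.
\newblock arXiv:2112.05373, 2021.

\bibitem{Zhu12}
K.~Zhu.
\newblock {\em Analysis on {F}ock spaces}, volume 263 of {\em Graduate Texts in
Mathematics}.
\newblock Springer, New York, 2012.

\end{thebibliography}

\end{document}
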